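\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\m}{{\sf m}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\AVR}{{\sf AVR}_{\sf m}}
\newcommand{\Test}{{\sf Test}_c}
\newcommand{\Per}{{\rm Per}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Clamped plates on $\RCD(0,N)$ spaces: a short proof]
{Clamped plates on $\RCD(0,N)$ spaces:\\ a short proof of the isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krist\'aly and Mondino proved a sharp lower bound for the principal frequency of clamped plates on $\RCD(0,N)$ spaces with positive asymptotic volume ratio, for $N$ in unspecified neighborhoods of $2$ and $3$. We give a short proof which works for every real $N$ with $1<N\le 28/9$. It applies directly to test functions, and it replaces the coupled two-ball problem by a one-dimensional Hardy-type inequality with a boundary term. The sign of the boundary terms follows from a second-order Taylor estimate and convexity. No eigenfunction on the space, regularity theory or numerical value of a Bessel zero is needed. In particular, we obtain a simpler proof of the theorem of Ashbaugh and Benguria in $\mathbb R^3$.
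\end{abstract}
\maketitle

\section{Introduction}

Lord Rayleigh \cite{Rayleigh} conjectured in 1877 that no clamped plate has a lower principal frequency than the circular one of the same area. For a bounded open set $\Omega\subset\mathbb R^N$, the conjecture takes the form
\begin{equation}\label{eq:Rayleigh}
\int_\Omega(\Delta u)^2\dd x\ge h_\nu^4\left(\frac{\omega_N}{{\rm Vol}(\Omega)}\right)^{\frac4N}\int_\Omega u^2\dd x,\qquad u\in W^{2,2}_0(\Omega).
\end{equation}
Throughout the paper, $\nu=\frac N2-1$, $\omega_N=\pi^{N/2}/\Gamma(1+\frac N2)$, and $h_\nu$ is the smallest positive zero of the cross-product of Bessel functions $J_\nu I_\nu'-J_\nu'I_\nu$.

Szeg\H o \cite{Szego} settled the case in which the first eigenfunction has one sign. To allow changes of sign, Talenti \cite{Talenti81} symmetrized the positive and negative parts separately, which leads to a problem on two balls. By this route \eqref{eq:Rayleigh} was proved by Nadirashvili \cite{Nad} for $N=2$, and by Ashbaugh and Benguria \cite{AB} for $N=2,3$. In 2026, Bucur and Laugesen \cite{BL1,BL2} found a much simpler proof in the plane, and Leylekian \cite{Ley} extended Nadirashvili's argument to the $p$-bilaplacian. Both arguments are two-dimensional. Dimensions $4$ and $5$ have just been treated by Suragan \cite{Sur} and by Dai, Sun and Zhang \cite{DSZ}, through a comparison with the first Dirichlet eigenvalue. In dimension $3$, we know of no proof that avoids the numerical estimates of \cite[Appendix 1]{AB}.

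Under non-negative Ricci curvature, the analogue of \eqref{eq:Rayleigh} is due to Krist\'aly \cite{K} for manifolds of dimension $2$ and $3$, and to Krist\'aly and Mondino \cite{KM} in the non-smooth setting. To state it, let $(X,{\sf d},\m)$ be an $\RCD(0,N)$ space and let $\Omega\subset X$ be a non-empty bounded open set. The \emph{principal frequency} of $\Omega$ and the \emph{asymptotic volume ratio} of $X$ are
\[
\Lambda_\m(\Omega)=\inf_{u\in H^{2,2}_0(\Omega)\setminus\{0\}}\frac{\int_\Omega(\Delta u)^2\dd\m}{\int_\Omega u^2\dd\m},
\qquad
\AVR=\lim_{r\to\infty}\frac{\m(B_r(x))}{\omega_Nr^N};
\]
the space $H^{2,2}_0(\Omega)$ is recalled in \S\ref{sec:prelim}. We prove the following.

\begin{theorem}\label{thm:main}{\rm (Isoperimetric inequality for clamped plates)}
Let $1<N\le\frac{28}{9}$, and let $(X,{\sf d},\m)$ be an $\RCD(0,N)$ space with $\AVR>0$. Then every non-empty bounded open set $\Omega\subset X$ satisfies
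\begin{equation}\label{eq:main}
\Lambda_\m(\Omega)\ge \AVR^{\frac4N}\,h_\nu^4\left(\frac{\omega_N}{\m(\Omega)}\right)^{\frac4N}.
\end{equation}
\end{theorem}

The right-hand side equals $\AVR^{4/N}\Lambda_0(\Omega^*)$, where $\Lambda_0(\Omega^*)$ is the principal frequency of the ball of volume $\m(\Omega)$ centered at the origin of the one-dimensional model space; see Example \ref{ex:model}. The main theorem of \cite{KM}, Theorem 1.1 there, asserts \eqref{eq:main} when $N$ is within some $\varepsilon_0>0$ of $2$ or $3$. It therefore follows with $\varepsilon_0=\frac19$. We do not revisit the rigidity and stability results of that paper.

The proof in \cite{KM} constructs an eigenfunction, shows that it is locally Lipschitz, and obtains a Gauss--Green identity on its level sets by blow-up. It then passes to the two-ball minimization problem, whose Euler--Lagrange system leads to a $4\times4$ determinant. The first zero of the determinant is located by means of Mittag-Leffler expansions, the numerical estimates of \cite{AB} at $N=2,3$, and semicontinuity in $N$.

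We keep Talenti's separation of the two signs, but none of these steps. Normalize $\m(\Omega)=\omega_N\AVR=1$, and let $W$ be the cross-product written as a function of volume, as in \eqref{eq:W}. For a test function $u$ with $a=\m(\{u>0\})\in(0,1)$ and $b=1-a$, we show that
\begin{equation}\label{eq:key}
\int_\Omega(\Delta u)^2\dd\m-h_\nu^4\int_\Omega u^2\dd\m\ \ge\ \left(\frac{W'(a)}{W(a)}+\frac{W'(b)}{W(b)}\right)G(a)^2,
\end{equation}
where $G$ is a primitive of the rearrangement of $-\Delta u$. There are three ingredients.
\begin{itemize}
\item[(a)] A comparison estimate obtained by truncating $u$ (Proposition \ref{prop:comparison}). This is the classical argument of Talenti \cite{Talenti76}, used on $\RCD$ spaces by Mondino and Vedovato \cite{MV}. As in \cite{BL2}, we apply it to test functions and to the signed rearrangement of $-\Delta u$.
\item[(b)] A Hardy-type inequality on a single interval (Proposition \ref{prop:hardy}), proved by Schur's test and Picone's identity. Together with (a), it gives \eqref{eq:key} for every $N>1$.
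\item[(c)] The positivity of the bracket in \eqref{eq:key} (Proposition \ref{prop:sign}). For $N=2,3$ this is a reformulation of the Bessel inequality of \cite{AB}; see Remark \ref{rem:range}.
\end{itemize}
What is new is the use of (b) in place of the coupled minimization, and the proof of (c).

\section{Preliminaries}\label{sec:prelim}

\subsection{Calculus on $\RCD(0,N)$ spaces}
We refer to \cite{AGS,Gigli} for the $\RCD(0,N)$ condition and the associated first-order calculus. As usual, $\m$ has full support. The space $X$ is proper and geodesic, and it is unbounded because $\AVR>0$.

Following \cite{KM}, let $\Test(\Omega)$ be the space of Lipschitz functions in the domain of the Laplacian with compact support in $\Omega$, and let $H^{2,2}_0(\Omega)$ be its closure in the norm $\|\Delta u\|_{L^2}$. An estimate $\|u\|_{L^2}\le C\|\Delta u\|_{L^2}$ on $\Test(\Omega)$ passes to this closure, so we only need to consider $u\in\Test(\Omega)$. By the definition of the Laplacian,
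\begin{equation}\label{eq:parts}
\int_X\nabla u\cdot\nabla\eta\dd\m=-\int_X\eta\,\Delta u\dd\m
\end{equation}
for every compactly supported Lipschitz function $\eta$. By locality of the gradient, $\Delta u=0$ a.e.\ outside the support of $u$. Choosing $\eta=1$ on $\Omega$, we get $\int_\Omega\Delta u\dd\m=0$.

\subsection{Co-area and isoperimetric inequalities}
We use two geometric facts. First, every compactly supported Lipschitz function $\eta\ge0$ satisfies
\begin{equation}\label{eq:coarea}
\int_0^\infty\Per(\{\eta>t\})\dd t\le\int_X|\nabla\eta|\dd\m .
\end{equation}
This is the co-area formula of Miranda \cite[Proposition 4.2]{Miranda}, combined with Cheeger's theorem \cite{Cheeger} that $|\nabla\eta|$ agrees a.e.\ with the slope of $\eta$. Second, by Balogh and Krist\'aly \cite{BK} (see \cite[Theorem 3.6]{ADG} for the passage from Minkowski content to perimeter), every bounded Borel set $E\subset X$ satisfies
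\[
\Per(E)\ge N(\omega_N\AVR)^{\frac1N}\,\m(E)^{1-\frac1N}.
\]

Replacing $({\sf d},\m)$ by $(\lambda{\sf d},c\,\m)$ preserves the $\RCD(0,N)$ condition and multiplies both sides of \eqref{eq:main} by $\lambda^{-4}$. Hence, until the end of \S\ref{sec:proof}, we assume that
\[
\m(\Omega)=\omega_N\AVR=1,
\]
and we write $h=h_\nu$. The claim becomes $\Lambda_\m(\Omega)\ge h^4$, and the isoperimetric inequality becomes
\begin{equation}\label{eq:iso}
\Per(E)^2\ge\rho(\m(E)),\qquad\text{where }\ \rho(s)=N^2s^{2-\frac2N}.
\end{equation}

\subsection{Rearrangements}
For $u\in\Test(\Omega)$, let $f^\#$ be the non-increasing function on $(0,1)$ which has the same distribution as $f=-\Delta u$ on $\Omega$, signs being retained. Put
\[
G_u(s)=\int_0^sf^\#(\sigma)\dd\sigma,\qquad s\in[0,1].
\]
The function $G_u$ is concave and vanishes at $0$ and $1$, so it is non-negative. By equimeasurability, and since $(-f)^\#(s)=-f^\#(1-s)$ a.e., we have
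\begin{equation}\label{eq:G}
\int_0^1(G_u')^2\dd s=\int_\Omega(\Delta u)^2\dd\m,\qquad G_{-u}(s)=G_u(1-s).
\end{equation}
The Hardy--Littlewood inequality gives
\begin{equation}\label{eq:HL}
-\int_E\Delta u\dd\m\le G_u(\m(E))\qquad\text{for every Borel set }E\subset\Omega.
\end{equation}

\subsection{Bessel functions in the volume variable}
For $s\in[0,1]$ and $r=hs^{1/N}$, define
\[
\varphi(s)=\Gamma(\nu+1)\Big(\frac2r\Big)^{\nu}J_\nu(r),\qquad
\psi(s)=\Gamma(\nu+1)\Big(\frac2r\Big)^{\nu}I_\nu(r).
\]
These are power series in $s^{2/N}$ with $\varphi(0)=\psi(0)=1$, and $\psi>0$. Since $\frac{\rm d}{{\rm d}s}\rho\frac{\rm d}{{\rm d}s}=h^2r^{1-N}\frac{\rm d}{{\rm d}r}r^{N-1}\frac{\rm d}{{\rm d}r}$, Bessel's equations read
\begin{equation}\label{eq:ode}
(\rho\varphi')'=-h^2\varphi,\qquad(\rho\psi')'=h^2\psi,\qquad\text{with }\ \rho\varphi',\ \rho\psi'\to0\ \text{ as }s\to0.
\end{equation}
The Wronskian
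\begin{equation}\label{eq:W}
W=\rho\,(\varphi\psi'-\varphi'\psi)
\end{equation}
satisfies $W(0)=0$ and $W'=2h^2\varphi\psi$. For $s>0$ it is a positive multiple of $(J_\nu I_\nu'-J_\nu'I_\nu)(r)$. Thus, by the definition of $h$,
\begin{equation}\label{eq:Wpos}
W>0\ \text{ in }(0,1),\qquad W(1)=0.
\end{equation}
With the notation $(c)_k=c(c+1)\cdots(c+k-1)$, the classical series for the product $J_\nu I_\nu$, see Watson \cite[\S5.41]{Watson}, is
\begin{equation}\label{eq:product}
\varphi(s)\psi(s)=\sum_{k\ge0}\frac{(-1)^k(r/2)^{4k}}{k!\,(\nu+1)_k\,(\nu+1)_{2k}} .
\end{equation}

\section{One-sided estimates: from $\RCD(0,N)$ to an interval}

In this section $N>1$ is arbitrary. For $a\in(0,1)$ and a continuous function $G\ge0$ on $[0,a]$, let
\[
T_aG(s)=\int_s^a\frac{G(\sigma)}{\rho(\sigma)}\dd\sigma,\qquad s\in(0,a].
\]

\subsection{Comparison by truncation}

\begin{proposition}\label{prop:comparison}
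Let $u\in\Test(\Omega)$ and $a\in(0,1)$ satisfy $\m(\{u>0\})\le a$. Then $u_+=\max\{u,0\}$ satisfies
\[
\int_\Omega u_+^2\dd\m\le\int_0^a(T_aG_u)^2\dd s .
\]
\end{proposition}

\begin{proof}
We may assume that $M=\max u>0$. Write $G=G_u$, $v=T_aG$ and $\mu(t)=\m(\{u>t\})$, so that $0<\mu\le a$ on $[0,M)$. For $0<t<t+\delta<M$, consider the truncation $\eta=\min\{(u-t)_+,\delta\}$. Its gradient equals $\nabla u$ a.e.\ on $\{t<u\le t+\delta\}$ and vanishes a.e.\ elsewhere. By \eqref{eq:coarea} and \eqref{eq:iso},
\[
\int_X|\nabla\eta|\dd\m\ge\delta\sqrt{\rho(\mu(t+\delta))}.
\]
By \eqref{eq:parts}, Fubini's theorem and \eqref{eq:HL},
\[
\int_X|\nabla\eta|^2\dd\m=-\int_X\eta\,\Delta u\dd\m=-\int_t^{t+\delta}\!\!\int_{\{u>\tau\}}\Delta u\dd\m\dd\tau\le\int_t^{t+\delta}G(\mu(\tau))\dd\tau .
\]
The Cauchy--Schwarz inequality on $\{t<u\le t+\delta\}$ now gives
\[
\delta^2\rho(\mu(t+\delta))\le\big(\mu(t)-\mu(t+\delta)\big)\int_t^{t+\delta}G(\mu(\tau))\dd\tau .
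\]
Dividing by $\delta^2$ and letting $\delta\to0$, we get $\rho(\mu)\le-\mu'\,G(\mu)$ wherever $\mu$ is differentiable. In other words, $(v\circ\mu)'\ge1$ a.e.\ in $(0,M)$. Since $v\circ\mu$ is non-negative and non-decreasing, it follows that $v(\mu(t))\ge t$. As $v$ is non-increasing, the set $\{v\ge t\}$ has length at least $\mu(t)$. Multiplying by $2t$ and integrating over $(0,M)$ concludes the proof.
\end{proof}

\subsection{A Hardy-type inequality with boundary term}

\begin{proposition}\label{prop:hardy}
Let $a\in(0,1)$, and let $G\in H^1(0,a)$ be non-negative with $G(0)=0$. Then
\[
h^4\int_0^a(T_aG)^2\dd s\le\int_0^a(G')^2\dd s-\frac{W'(a)}{W(a)}\,G(a)^2 .
\]
\end{proposition}

\begin{proof}
On $[0,a]$ we consider
\begin{equation}\label{eq:U}
U=\psi(a)\varphi-\varphi(a)\psi,\qquad\gamma=-\rho\,U'.
\end{equation}
By \eqref{eq:Wpos}, the quotient $\varphi/\psi$ is strictly decreasing. Hence $U>0$ on $[0,a)$, while $U(a)=0$. By \eqref{eq:ode} we have $\gamma'=h^2\big(\psi(a)\varphi+\varphi(a)\psi\big)$, and therefore
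\begin{equation}\label{eq:gamma}
-\rho(s)\gamma''(s)=h^4\int_0^sU\dd\sigma,\qquad\gamma(0)=0,\qquad\gamma(a)=W(a)>0,\qquad\gamma'(a)=W'(a).
\end{equation}
In particular $\gamma$ is concave, so $\gamma(s)\ge sW(a)/a>0$ on $(0,a]$.

Since $T_a\gamma=U$, the Cauchy--Schwarz inequality gives
\[
(T_aG)^2(s)\le U(s)\int_s^a\frac{G^2}{\rho\gamma}\dd\sigma .
\]
We integrate in $s$, exchange the integrals and use \eqref{eq:gamma} to obtain
\[
h^4\int_0^a(T_aG)^2\dd s\le\int_0^a\frac{-\gamma''}{\gamma}\,G^2\dd s .
\]
It remains to integrate Picone's identity
\[
\frac{-\gamma''}{\gamma}\,G^2=(G')^2-\Big(\frac{\gamma'}{\gamma}\,G^2\Big)'-\Big(G'-\frac{\gamma'}{\gamma}\,G\Big)^2
\]
over $(\varepsilon,a)$, drop the last square, and let $\varepsilon\to0$. The boundary term at $\varepsilon$ tends to zero, because $\gamma'$ is bounded, $\gamma(\varepsilon)\ge\varepsilon W(a)/a$ and $G(\varepsilon)^2\le\varepsilon\int_0^\varepsilon(G')^2\dd s$.
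\end{proof}

\section{The sign of the boundary terms: proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $1<N\le\frac{28}9$. We set $p=\frac4N$, so that $\frac97\le p<4$.

\subsection{The logarithmic derivative of the cross-product}

\begin{lemma}\label{lem:log}
For every $s\in(0,1)$,
\[
\frac{W'(s)}{W(s)}\ge\frac1s-\frac{p\,s^{p-1}}{1-s^p}-\frac p6\,s^{p-1}.
\]
\end{lemma}

\begin{proof}
Let $c=(\nu+1)(\nu+2)(\nu+3)$ and $z_0=(h/2)^4/c$. Integrating $W'=2h^2\varphi\psi$ by means of \eqref{eq:product}, and using $pk+1=\frac{\nu+1+2k}{\nu+1}$, we find
\begin{equation}\label{eq:F}
W(s)=2h^2s\,F(z_0s^p),\qquad F(z)=\sum_{k\ge0}d_k\frac{(-z)^k}{k!},\qquad d_k=\frac{c^k}{(\nu+1)_k\,(\nu+2)_{2k}}.
\end{equation}
By \eqref{eq:Wpos}, $z_0$ is the first positive zero of $F$. We have $d_0=d_1=1$, the ratios $d_{k+1}/d_k$ decrease with $k$, and
\[
d_2=\frac{N}{N+6}\cdot\frac{N+4}{N+8}\le\frac{14}{41}\cdot\frac{16}{25}=\frac{224}{1025}<\frac7{32}.
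\]
For $0\le z\le\frac87$, the series $F''(z)=\sum_{k\ge0}d_{k+2}(-z)^k/k!$ is thus alternating with decreasing terms, whence $F''(z)\le\frac7{32}$. Since $F(0)=1$ and $F'(0)=-1$, it follows that
\[
F'(z)\le-\frac34\qquad\text{and}\qquad F(z)\le1-z+\frac7{64}z^2\qquad\text{on }\big[0,\tfrac87\big].
\]
The last polynomial vanishes at $\frac87$, so $z_0\le\frac87$.

Now let $0\le z<z_0$ and $\delta=z_0-z$. The bound on $F'$ gives $F(z)\ge\frac34\delta$, and Taylor's formula gives $0=F(z_0)\le F(z)+\delta F'(z)+\frac7{64}\delta^2$. Hence
\[
-\frac{F'(z)}{F(z)}\le\frac1\delta+\frac{7\delta}{64F(z)}\le\frac1{z_0-z}+\frac7{48}.
\]
We insert this, with $z=z_0s^p$, into the logarithmic derivative of \eqref{eq:F}. The claim follows because $\frac7{48}z_0\le\frac16$.
\end{proof}

\begin{proposition}\label{prop:sign}
If $a,b>0$ and $a+b=1$, then
\[
S:=\frac{W'(a)}{W(a)}+\frac{W'(b)}{W(b)}>0 .
\]
\end{proposition}

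\begin{proof}
Put $\beta=\frac{p-1}2\ge\frac17$. With $s=e^{-2\tau}$, the inequality $\sinh(p\tau)\ge p\sinh\tau$ says that $1-s^p\ge p\,s^\beta(1-s)$. Thus the middle term in Lemma \ref{lem:log} satisfies $\frac{ps^{p-1}}{1-s^p}\le\frac{s^\beta}{1-s}$. Since $\frac1a+\frac1b=\frac1{1-a}+\frac1{1-b}$, the lemma yields
\begin{equation}\label{eq:S}
S\ge\frac{1-a^\beta}{1-a}+\frac{1-b^\beta}{1-b}-\frac p6\big(a^{2\beta}+b^{2\beta}\big).
\end{equation}

If $\beta\ge\frac12$, both difference quotients in \eqref{eq:S} are at least $\frac12$, while $a^{2\beta}+b^{2\beta}\le1$. So $S\ge1-\frac p6>0$.

Suppose that $\frac17\le\beta\le\frac12$. The two quotients are the means of the convex function $t\mapsto\beta t^{\beta-1}$ over $[a,1]$ and $[b,1]$. The midpoints of these intervals have average $\frac34$, so by Jensen's inequality the quotients add up to at least $2\beta(\frac34)^{\beta-1}$. By concavity, $a^{2\beta}+b^{2\beta}\le2\cdot4^{-\beta}$. Finally, $p=1+2\beta\le9\beta$ and $3^\beta\ge1+\beta\ge\frac87$. Therefore
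\[
S\ge2\beta\,4^{-\beta}\Big(\frac43\cdot3^\beta-\frac32\Big)\ge2\beta\,4^{-\beta}\Big(\frac{32}{21}-\frac32\Big)>0 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
Let $u\in\Test(\Omega)\setminus\{0\}$. After a change of sign, we may assume that $a=\m(\{u>0\})>0$. Since $X$ is connected and unbounded, the open set $\Omega$ is not compact. So $\Omega\setminus{\rm supp}\,u$ is a non-empty open set, and $a<1$. Put $b=1-a$, so that $\m(\{u<0\})\le b$, and write $G=G_u$.

We apply Propositions \ref{prop:comparison} and \ref{prop:hardy} to $u$ on $[0,a]$ and to $-u$ on $[0,b]$. Since $G_{-u}(s)=G(1-s)$, we obtain
\begin{align*}
h^4\int_\Omega u_+^2\dd\m&\le\int_0^a(G')^2\dd s-\frac{W'(a)}{W(a)}\,G(a)^2,\\
h^4\int_\Omega(-u)_+^2\dd\m&\le\int_a^1(G')^2\dd s-\frac{W'(b)}{W(b)}\,G(a)^2 .
\end{align*}
By \eqref{eq:G}, the sum of these two inequalities is \eqref{eq:key}. Proposition \ref{prop:sign} then gives
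\[
h^4\int_\Omega u^2\dd\m\le\int_\Omega(\Delta u)^2\dd\m .
\]
This extends to $H^{2,2}_0(\Omega)$ by density, and Theorem \ref{thm:main} is proved. \hfill$\square$

\begin{remark}\label{rem:range}
Up to a positive constant, $W/W'$ equals $r^{2\nu+1}\big(\frac{J_{\nu+1}}{J_\nu}+\frac{I_{\nu+1}}{I_\nu}\big)(r)$ at $r=hs^{1/N}$, which is the function studied in \cite{AB,KM}. Its reciprocal is easier to handle: it has no pole in $(0,1)$, and its poles at $0$ and $1$ cancel in the sum $S$.

The endpoint $\frac{28}9$ was chosen to keep the arithmetic simple. At $a=b=\frac12$, the condition $S>0$ reads $J_\nu(2^{-1/N}h_\nu)>0$. This is the obstruction behind the threshold $N_0\approx3.304$ of \cite{KM}, so the method cannot go beyond $N_0$. Theorem \ref{thm:main} confirms the expectation of \cite[Remark 4.1]{KM} for $1<N\le\frac{28}9$; we make no claim for $\frac{28}9<N<N_0$.
\end{remark}

\section{Examples}

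The first example identifies the constant in \eqref{eq:main} with the one of the model space.

\begin{example}\label{ex:model}
The half-line $[0,\infty)$ with the measure $N\omega_Nr^{N-1}{\rm d}r$ is an $\RCD(0,N)$ space with asymptotic volume ratio $1$. Denote by $\Lambda_0(\Omega^*)$ the principal frequency of its ball $\Omega^*=[0,R)$. For $1<N\le\frac{28}9$, Theorem \ref{thm:main} gives $\Lambda_0(\Omega^*)\ge h_\nu^4R^{-4}$.

Conversely, take $a=1$ in \eqref{eq:U} and let $y(r)=U(r^N)$ for $r\in[0,1]$. This is a non-zero power series in $r^2$ with $\Delta^2y=h_\nu^4y$, and $y(1)=y'(1)=0$ because $W(1)=0$. For $R'<R$, the function $y(\cdot/R')$, extended by zero, belongs to $\Test(\Omega^*)$. Two integrations by parts show that its Rayleigh quotient is $(h_\nu/R')^4$. Hence $\Lambda_0(\Omega^*)=h_\nu^4R^{-4}$, and \eqref{eq:main} is an equality in this case.
\end{example}

The second example has a continuous range of dimensions.

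\begin{example}
For $\alpha\ge0$, the half-plane $\mathbb R\times[0,\infty)$ with the measure $\m=x_2^\alpha\,{\rm d}x$ is an $\RCD(0,2+\alpha)$ space, see \cite[\S7]{KM}. By homogeneity, $\omega_{2+\alpha}\AVR=\m(B_1(0))$. Thus, for every $\alpha\in[0,\frac{10}9]$ and every non-empty bounded relatively open set $\Omega$,
\[
\Lambda_\m(\Omega)\ge h_{\alpha/2}^4\left(\frac{\m(B_1(0))}{\m(\Omega)}\right)^{\frac4{2+\alpha}}.
\]
\end{example}

\end{document}
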